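\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bM}{\overline M}
\newcommand{\bE}{\overline E}
\newcommand{\bH}{\overline H}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Involutions on cohomology Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the fixed set of an involution on a mod $2$ cohomology $\Gr_k(\R^n)$ has the cohomology of the fixed set of a linear involution, provided $n\ge 7k$ and neither $n$ nor $n+1$ is a power of $2$.
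\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a finite-dimensional $C_2$-space has the mod $2$ cohomology of a real projective space, then its fixed set has the cohomology of the fixed set of a linear involution. This is a theorem of Smith, Su and Bredon \cite{smith,su,bredon}. We would like to know whether a Grassmannian can take the place of the projective space. We show that it can, for $\Gr_k(\R^n)$ with any $k$, once $n$ is large and avoids two sparse families. The method is to view Borel cohomology as a one-parameter deformation of the cohomology of the Grassmannian. Such deformations are plentiful. However, the Steenrod squares allow only a few of them to get started, and of these only the linear ones survive to second order.

There are two kinds of linear involution. Let $\R^{n,b}$ be the representation of $C_2$ with $b$ sign summands and $n-b$ trivial ones. The fixed set of $\Gr_k(\R^{n,b})$ is
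\[\coprod_j\Gr_j(\R^b)\times\Gr_{k-j}(\R^{n-b}).\]
When $n$ is even, a complex structure on $\R^n$ also induces an involution. Its fixed set is $\Gr_{k/2}(\C^{n/2})$ for even $k$ and is empty for odd $k$.

\subsection{Preliminaries}
Coefficients are always in $\F=\F_2$, and $\Sq$ is the total Steenrod square. We write $X\sim Y$ when $H^*(X)\cong H^*(Y)$ as algebras over the Steenrod algebra. Borel cohomology $H^*_{C_2}(X)$ is an algebra over $H^*(BC_2)=\F[t]$. Put
\[P=\F[x_1,\dots,x_k],\qquad R=P^{\Sym_k}=\F[w_1,\dots,w_k],\qquad l=n-k.\]
If $h_j$ is the complete symmetric polynomial, then
\[H:=H^*(\Gr_k(\R^n))=R/(h_j:j>l).\]
The Borel cohomology of $\Gr_k(\R^{n,b})$ is $R[t]/J_b$. Here $J_b$ is generated by the coefficients of the remainder of $x^{n-b}(x+t)^b$ on division by $x^k+w_1x^{k-1}+\dots+w_k$.

\subsection{Earlier work}
Comparing actions on spaces of more complicated cohomology type with their linear models is the program set out by Hsiang \cite{hsiang71,hsiang75}. For products of two projective spaces see \cite{changsu}, and for a recent case see \cite{dimpi}. The closest earlier work is that of Back on Grassmannians of $2$-planes \cite{back77,back09}. We have not been able to consult it in full, and claim no novelty when $k=2$. We know of no earlier classification for general $k$.

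Treating Borel cohomology as a deformation is an idea of Puppe \cite{puppe}. Hauschild \cite{hauschild} uses Steenrod operations on Borel cohomology to recognize transitive actions on flag manifolds.

\subsection{Results}
In Section \ref{sec:end} we prove the following.

\begin{thm}\label{main}
Let $k\ge2$ and $n\ge7k$, and suppose that neither $n$ nor $n+1$ is a power of $2$. If $X$ is a finite-dimensional $C_2$-CW complex with $X\sim\Gr_k(\R^n)$, then one of the following holds.
\begin{enumerate}
\item[(a)] For some $0\le b\le n$ there is an isomorphism of unstable $\F[t]$-algebras $H^*_{C_2}(X)\cong H^*_{C_2}(\Gr_k(\R^{n,b}))$, and
\[X^{C_2}\sim\coprod_j\Gr_j(\R^b)\times\Gr_{k-j}(\R^{n-b}).\]
\item[(b)] Both $n$ and $k$ are even, and $X^{C_2}\sim\Gr_{k/2}(\C^{n/2})$.
\item[(c)] $n$ is even, $k$ is odd, and $X^{C_2}$ is empty.
\end{enumerate}
\end{thm}

\begin{cor}\label{cobord}
If in addition $n$ is odd and $X$ is a closed manifold with a smooth involution, then $X$ is equivariantly cobordant to some $\Gr_k(\R^{n,b})$.
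\end{cor}

Most of the work goes into an algebraic statement.

\begin{thm}\label{rigid}
Let $k$ and $n$ be as in Theorem \ref{main}. Let $J\subset R[t]$ be a homogeneous ideal closed under $\Sq$. If $R[t]/J$ is free over $\F[t]$ and reduces modulo $t$ to the quotient $H$ of $R$, then $J=J_b$ for some $b$.
\end{thm}

\subsection{Warning}
Some restriction on $n$ is necessary. Let $k\ge3$ be odd and $n$ a power of $2$. Writing $x_i^n=(x_i+w_1)^n+w_1^n$ splits $H$ as $\F[w_1]/(w_1^n)\otimes H_0$, where $H_0$ has no classes of degree one. Replacing $w_1^n$ by $w_1^{n-1}(w_1+t)$ then violates the conclusion of Theorem \ref{rigid}.

For $\Gr_3(\R^8)$ the factor $H_0$ is $H^*(G_2/SO(4))$, as computed in \cite{BH}. Hence $\R P^7\times G_2/SO(4)\sim\Gr_3(\R^8)$. A reflection of the first factor has $G_2/SO(4)$ as a fixed component, which matches no linear involution of $\Gr_3(\R^8)$.

We do not classify the fixed sets when $n<7k$, or when $n$ or $n+1$ is a power of $2$.

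\section{Background on flag rings}

\subsection{Worked Example I}\label{we1}
It helps to recall why Theorem \ref{rigid} holds for $k=1$. There $J$ is generated by one homogeneous $f\in\F[t,x]$, monic of degree $n$ in $x$. A homogeneous polynomial generating an ideal closed under $\Sq$ is a product of linear forms \cite{serre}. So $f=x^{n-b}(x+t)^b$.

For larger $k$ we will pass to the projectivized tautological bundle, and show that its class $x$ still satisfies an equation of degree $n$ over $\F[t]$.

\subsection{Notation}
From now on $k$ and $n$ are as in Theorem \ref{main}. Set
\[\kappa=k-1,\qquad \lambda=l+1=n-\kappa,\qquad 2^s<n<N=2^{s+1}.\]
Thus $n\le N-2$ and $\lambda>6n/7>6\kappa$. Let $\alpha(a)$ be the number of ones in the binary expansion of $a$.

Write $H_{a,b}=H^*(\Gr_a(\R^{a+b}))$ and $\bH_{a,b}=\F[y_1,\dots,y_a]/(h_j:j>b)$. The second ring is the cohomology of a flag bundle. It is free over $H_{a,b}$, and $y_i^{a+b}=0$ in it. The Schubert classes span the symmetric polynomials of degree at most $b$ in each variable, so these polynomials map isomorphically to $H_{a,b}$.

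Rename the variables of $P$ as $x,y_1,\dots,y_\kappa$, and put
\[M=H_{\kappa,\lambda},\qquad \bM=\bH_{\kappa,\lambda},\qquad \omega=\prod_a(x+y_a),\qquad z=\Sq x=x^2+x.\]
The projectivized tautological bundle has cohomology
\[E=M[x]/(h_\lambda(x,y))\ \subset\ \bE=\bM[x]/(h_\lambda(x,y))=\bH_{k,l}.\]
Since $\omega\cdot h_\lambda(x,y)=x^n$ in $M[x]$, multiplication by $\omega$ embeds $\bE$ in $\bM[x]/(x^n)$.

\begin{lem}\label{nonzero}
A polynomial $u$ is nonzero in $\bH_{a,b}$ if either
\begin{enumerate}
\item[(i)] $u\neq0$ has degree at most $b$ in each variable, or
\item[(ii)] $u=\sum_i y_i^cg_i$ with $c<a+b$, and $g_1|_{y_1=0}$ is nonzero of degree at most $c-a$ in each variable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be the Vandermonde determinant. The bialternant formula gives $\Delta h_j\in(y_1^{a+b},\dots,y_a^{a+b})$ for $j>b$. So it suffices to see that $\Delta u$ is not in this ideal. That is clear in case (i). In case (ii), $\Delta u$ is congruent modulo $(y_1^{c+1},y_2^c,\dots,y_a^c)$ to $y_1^c\,(g_1\Delta)|_{y_1=0}$, which is nonzero there.
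\end{proof}

For a set $S$ of variables with linear span $\spn S$, let
\[\sigma_S(d)=\sum_{\eta\in\spn S}\eta^d.\]
Expanding $\eta^d$ by binary digits shows that $\sigma_S(d)$ has one monomial for each way of distributing the digits of $d$ onto $S$ surjectively. In particular it vanishes when $|S|>\alpha(d)$.

\begin{lem}\label{highpower}
Let $e=2^q$ and $b\ge2^s-1$. Let $\gamma_S\in\F$ be given for $S\subseteq\{y_1,\dots,y_\kappa\}$ with $|S|\le s-q$. If $\gamma_S\ne0$ for some $|S|\ge2$, then $\sum\gamma_S\sigma_S(N-2e)\ne0$ in $\bH_{\kappa,b}$.
\end{lem}

\begin{proof}
Take a minimal such $S$, say containing $y_1$, and set the other variables to zero. What remains is $\sigma_S(N-2e)$ plus some powers $y^{N-2e}$. Each monomial has an exponent at least $2^s$. The coefficient of $y_1^{2^s}$ is $\sigma_{S\setminus y_1}(2^s-2e)$. This is nonzero, of degree at most $2^s-2e(|S|-1)\le2^s-|S|$ in each variable. Apply Lemma \ref{nonzero}(ii) in $\bH_{|S|,b}$.
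\end{proof}

\subsection{Residues}
Let $\Res$ denote the coefficient of $x^{-1}$ on $\bM((x))$. It commutes with $\Sq$, because $dz=dx$. Fix $e=2^q$. For a linear form $\eta$ in the $y_a$ and $g\in\bM[x]$, put
\[\psi_\eta(g)=\Res\frac g{(x+\eta)^e},\qquad \psi_S=\sum_{\eta\in\spn S}\psi_\eta.\]
As $\eta$ is nilpotent, $\psi_\eta(g)$ is the coefficient of $u^{e-1}$ in $g(\eta+u)$. Thus $\psi_S(x^a)=\sigma_S(a-e+1)$ when $a\equiv-1\pmod e$, and $\psi_S(x^a)=0$ otherwise. In particular $\psi_S(x^a)=0$ if $\alpha(a)<q+|S|$.

An $e$-th power is constant in $u$ modulo $u^e$. It follows that $\psi_\eta$ commutes with $\Sq$, and that for $\beta\in\bM[[x]]$,
\begin{equation}\label{residue}
\Res\frac{\Sq(g)\,\beta(x)^e}{(x+\eta)^e}=\beta(\eta)^e\,\Sq\psi_\eta(g).
\end{equation}

\subsection{Worked Example II}
Suppose $k=2$ and $n$ is even, and let $\varphi=(x^n+y_1^n)/(x+y_1)^2\in E$. Since $y_1^n=0$ and
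\[\Sq\frac1{(x+y_1)^2}=\frac1{(x+y_1)^2}+\frac1{(1+x+y_1)^2},\]
we have $\Sq\varphi=(1+x)^n\varphi$. So the relation $x^n=t^2\varphi$ is compatible with $\Sq$ modulo $t^3$, although it comes from no linear involution. This is why a second-order argument will be needed.

\subsection{Lannes' functors}
We use the following facts from \cite{lannes,LZ,DW}. Here $V$ is an elementary abelian $2$-group.
\begin{enumerate}
\item[(L1)] A map of unstable algebras $R\to H^*V$ takes $1+w_1+\dots+w_k$ to $\prod_{i=1}^k(1+\eta_i)$ for some linear forms $\eta_i$.
\item[(L2)] The functor $T_V$ is exact and preserves tensor products. A map of unstable algebras $f:B\to H^*V$ selects a connected component $T_fB$. It receives a natural map from $B$, and the stabilizer of $f$ in $GL(V)$ acts on it over $B$. For the inclusion $f:R\subset P$ we have $T_fR=P$, with the permutation action of $\Sym_k$. For the map $t\mapsto0$ we have $T_f\F[t]=\F[t]$.
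\item[(L3)] The functor $L\mapsto H^*V\otimes L$, from unstable modules to unstable $H^*V$-modules, has an exact left adjoint $\Fix$. It takes $H^*V\otimes L$ to $L$, and it kills any module annihilated by a product of nonzero linear forms. For a finite-dimensional $C_2$-CW complex $X$, the unstable $\F[t]$-algebra $H^*_{C_2}(X)$ determines the unstable algebra $H^*(X^{C_2})$.
\end{enumerate}
We also use a standard remark. If squares are defined on generators of a free algebra or module, satisfy instability there, and are extended by the Cartan formula, then the Adem relations need only be checked on the generators. On a generator of degree $a$, the nontrivial ones lie in degrees less than $4a$.

\section{The Borel spectral sequence}\label{sec:ss}

In this section we reduce Theorem \ref{main} to Theorem \ref{rigid}. Let $X$ be as in Theorem \ref{main}.

\begin{lem}\label{aut}
The only automorphism of the unstable algebra $H$ is the identity. Hence the spectral sequence for $H^*_{C_2}(X)$ has $E_2=\F[t]\otimes H$.
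\end{lem}

\begin{proof}
Since $R\to H$ is an isomorphism through degree $l\ge2k$, an automorphism lifts to the unstable algebra $R$. By (L1) it is given by linear forms $\eta_1,\dots,\eta_k$. These are independent, and $\Sym_k$ permutes them.

Counting orbits, they are either the $x_i$, or the $x_i+w_1$ with $k\ge4$ even. The second possibility would turn the relation $x^n=0$ into $(y_1+\dots+y_\kappa)^n=0$ in $\bE$. But Stong \cite{stong} shows that $w_1^{N-2}\ne0$ in $H^*(\Gr_a(\R^n))$ for $2\le a\le n/2$, and $M$ injects into $\bE$.
\end{proof}

\begin{lem}\label{der}
If $H$ has a nonzero derivation of negative degree, then $n$ is even and the derivation is $\partial=\sum\partial/\partial x_i$.
\end{lem}

\begin{proof}
Lift it to a derivation $\delta$ of $R$. Then $\delta h_{l+1}=0$ and $\delta h_{l+2}=\epsilon h_{l+1}$ with $\epsilon\in\F$. The total classes satisfy $\delta h=h^2\delta w$ and $h=h^2w$, so
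\[\delta h_c=\sum_{j\equiv c\ (2)}h_{(c-j)/2}^2\,\delta w_j,\qquad h_c=\sum_{j\equiv c\ (2)}h_{(c-j)/2}^2\,w_j.\]
Any $k$ consecutive $h_i$ form a regular sequence. The squares occurring for $c=l+1$ or $l+2$ have degree greater than $k$, so they satisfy no linear relation with coefficients of degree at most $k$.

Comparing coefficients gives $\delta w_j=0$ for $j\not\equiv l$ and $\delta w_j=\epsilon w_{j-1}$ for $j\equiv l\pmod 2$. It also gives $\epsilon w_k=0$ if $k\not\equiv l$. So $\delta\ne0$ forces $k\equiv l$ and $\delta=\partial$.
\end{proof}

\begin{lem}\label{nocollapse}
If the spectral sequence does not collapse, then \textup{(b)} or \textup{(c)} holds.
\end{lem}

\begin{proof}
The first nonzero differential is a power of $t$ times a derivation of negative degree. So $n$ is even and $d_2=t^2\partial$. By naturality, every class $\partial u$ restricts to zero on $Y=X^{C_2}$. If $k$ is odd then $\partial w_1=1$, and $Y$ is empty.

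Let $k$ be even. Then $\partial w_{2j}=w_{2j-1}$, so restriction to $Y$ factors through
\[H/(w_1,w_3,\dots)=H^*(\Gr_{k/2}(\C^{n/2})),\]
which has dimension $\binom{n/2}{k/2}$. Multiplication by the Vandermonde determinant identifies $R\to H$ with $\Lambda^k\F[x]\to\Lambda^k(\F[x]/x^n)$, compatibly with $\partial$. On both sides the $\partial$-homology has as a basis the wedges of $k/2$ of the pairs $x^{2i}\wedge x^{2i+1}$. So the homology of $H$ has dimension $\binom{n/2}{k/2}$. It is a quotient of the homology $\F[w_2^2,w_4^2,\dots,w_k^2]$ of $R$, so it is spanned by squares.

Let $\iota$ be the involution. Pull back the external Steenrod power of $u\in H^d$ along $p\mapsto(p,\iota p)$. By Lemma \ref{aut} this gives an equivariant class extending $u^2$, and its restriction to $Y$ is $\sum t^{d-i}\Sq^i(u|_Y)$. So once $t$ is inverted the spectral sequence collapses at $E_3$. By the localization theorem, $H^*(Y)$ has dimension $\binom{n/2}{k/2}$ and is spanned by the classes $\Sq(u|_Y)$. Thus restriction is onto, and (b) follows by counting dimensions.
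\end{proof}

\begin{lem}\label{lift}
If the spectral sequence collapses, then $H^*_{C_2}(X)\cong R[t]/J$ as an unstable $\F[t]$-algebra, with $J$ as in the hypothesis of Theorem \ref{rigid}.
\end{lem}

\begin{proof}
Lifting the $w_j$ gives a surjection $B=\F[t,w_1,\dots,w_k]\to H^*_{C_2}(X)$. It is an isomorphism through degree $l\ge4k$. So the squares of the generators make $B$ an unstable algebra with $B/t=R$. We must show that $B\cong R[t]$.

Let $f$ be the composite $B\to R\subset P$. By (L2), $t$ is a nonzerodivisor in $T_fB$, with quotient $P$. Hence $T_fB=P[t]$. The map $B\to P[t]$ reduces to $R\subset P$, so it is injective. It lands in the invariants of an action of $\Sym_k$ which fixes $t$ and permutes the $x_i$ modulo $t$.

Now $H^1(\Sym_k;\F^k)=\operatorname{Hom}(\Sym_{k-1},\F)$. So after adding $t$ to some of the $x_i$, either $\Sym_k$ permutes them, or else $k\ge3$ and each odd permutation $\pi$ acts by $x_i\mapsto x_{\pi i}+t$. In the second case the transposition $(12)$ changes $w_1$ by $t$ if $k$ is odd. If $k$ is even it changes $w_2$ by $tw_1$ modulo $t^2$, while it changes $t$ times a linear form only by a multiple of $t(x_1+x_2)$ modulo $t^2$. So $w_1$ or $w_2$ has no invariant lift, a contradiction.

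Therefore $B\subseteq R[t]$, and the two have the same Hilbert series.
\end{proof}

\section{A theorem restricting first-order deformations}

\begin{defn}
A homogeneous class $\varphi\in E$ is \textbf{invariant} if $\Sq\varphi=(1+x)^n\varphi$.
\end{defn}

Let $\bM_d$ be the quotient of $\bM$ by its classes of degree at least $d$.

\begin{thm}\label{first}
Let $\varphi\ne0$ be invariant of degree $n-e$, where $e\ge1$. Then $e=2^q$ for some $q$. Write $n=me+r$ with $0\le r<e$. There are constants $\gamma_i\in\F$ such that
\[\varphi=x^r\Phi^e,\qquad \Phi=\sum_{|S|\le s-q}\gamma_{|S|}\sum_{\eta\in\spn S}\frac{x^m+\eta^m}{x+\eta},\]
where $S\subseteq\{y_1,\dots,y_\kappa\}$. If $\varphi\ne x^{n-e}$, then $e\ge2$ and $m\ge3$, and either
\begin{enumerate}
\item[(A)] $(m+1)e=N$, or
\item[(B)] $r=0$ and $\gamma_i=0$ for $i\ge2$.
\end{enumerate}
Suppose instead that $\varphi\neq 0$ is only invariant in $\bE\otimes_{\bM}\bM_d$, where $d\ge3\cdot2^{s-1}$ and $d>n-e$. If $\lambda\ge2^s$, it is still true that $e$ is a power of $2$.
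\end{thm}

The proof rests on three lemmas. The first removes the twisting in the projective bundle.

\begin{lem}\label{extend}
Let $4\kappa<d\le\infty$ and $j\ge0$. An $\bM$-linear map $\omega\bM[x]\to\bM_d$ of degree $-j$ which commutes with $\Sq$ extends to such a map on $\bM[x]$. The extension is unique if $j>0$.
\end{lem}

The second finds the possible images of the Steenrod generators $x^{2^\nu-1}$ of $\F[x]$. It is close in content to the presentation of $H^*(\R P^\infty)$ in \cite{PW}.

\begin{lem}\label{moore}
Let $2^\nu\le\lambda$ and $3\cdot2^{\nu-1}\le d\le\infty$. Suppose $u\in\bM_d$ is nonzero and homogeneous of degree less than $2^\nu$, and that $\Sq^iu=0$ for $0<i<2^{\nu-1}$. Then $\deg u=2^\nu-2^q$ for some $q$, and $u$ is a linear combination of the $\sigma_S(2^\nu-2^q)$ with $|S|=\nu-q$.
\end{lem}

The third takes over from the second when $\lambda<2^s$.

\begin{lem}\label{annih}
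No nonzero $u\in M$ of degree $0<d<2^s$ satisfies $\Sq u=u$.
\end{lem}

The last two use $\Sq^{-1}$ in the manner of Wood \cite{wood}. For a variable $y$ of degree one, put $v=\Sq^{-1}y=y+y^2+y^4+\cdots$, so that $v^2+v=y$. A residue computation shows that the coefficient of $y^c$ in $v^{c-i}$ is $\binom{c+i}i$.

\begin{proof}[Proof of Lemma \ref{extend}]
Pushing out along the given map yields an exact sequence of unstable $\bM_d$-modules
\[0\to\Sigma^j\bM_d\to L\to\bM_d[x]/(\omega)\to0,\]
and we need a retraction. The module $L$ is free on a class of degree $j$ killed by all positive squares, together with lifts of $1,x,\dots,x^{\kappa-1}$. The squares of these generators, and the Adem relations on them, involve only coefficients of degree less than $4\kappa$. In those degrees $\bM_d$ agrees with $P'=\F[y_1,\dots,y_\kappa]$. So the same formulas define an exact sequence of unstable $P'$-modules
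\[0\to\Sigma^jP'\to L'\to P'[x]/(\omega)\to0.\]

Evaluation at the $y_a$ embeds $P'[x]/(\omega)$ in $(P')^\kappa$, with cokernel killed by the Vandermonde determinant. By (L3) we get
\[0\to\Sigma^j\F\to\Fix L'\to\F^\kappa\to0.\]
This splits, since $\F^\kappa$ lies in degree zero. The adjoint of a retraction is a retraction $L'\to\Sigma^jP'$, which reduces to the one we need.

The difference of two extensions lifts to $P'$ in the same way. It is then adjoint to a map $\F^\kappa\to\Sigma^j\F$, which vanishes if $j>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moore}]
As $\deg u<\lambda$, we may regard $u$ as a polynomial. The case $\nu=0$ is trivial. Let $p$ be the largest exponent in $u$, attained by $y=y_1$ say, and write $u=\sum u_cy^c$.

Suppose $p>2^{\nu-1}$, and put $i=2^\nu-p$. The component of $\Sq^{-1}u$ in degree $\deg u+i<d$ vanishes in $\bM_d$ by hypothesis. But it has degree at most $2^\nu\le\lambda$ in each variable, and its coefficient of $y^{2^\nu}$ is $\binom{2^\nu+i}iu_p=u_p$. This contradicts Lemma \ref{nonzero}(i). So $p\le2^{\nu-1}$. By the same lemma, the equations $\Sq^iu=0$ now hold in the polynomial ring.

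We finish in the polynomial ring, by induction on $\nu$ and on the number of variables. Substituting $v$ for $y$ in $\Sq u$ gives
\[\Sq^iu_c=\binom{c+i}iu_{c-i}\qquad(0\le i<2^{\nu-1},\ i\le c).\]
Let $u'=u_{2^{\nu-1}}$. Taking $c=2^{\nu-1}$ shows that $u_{2^{\nu-1}-i}=\Sq^iu'$ for $0\le i<2^{\nu-1}$. Taking $i=2^{\nu-2}$ and $2^{\nu-1}<c<3\cdot2^{\nu-2}$ shows that $u_{c'}=0$ for $2^{\nu-2}<c'<2^{\nu-1}$. Hence $\Sq^iu'=0$ for $0<i<2^{\nu-2}$.

By induction, $u'$ is a combination of classes $\sigma_{S'}(2^{\nu-1}-2^q)$ with $|S'|=\nu-1-q$. Such a class is the coefficient of $y^{2^{\nu-1}}$ in $\sigma_S(2^\nu-2^q)=\psi_S(x^{2^\nu-1})$, where $S=S'\cup\{y\}$. The latter is killed by $\Sq^i$ for $0<i<2^{\nu-1}$, because $\alpha(2^\nu-1+i)<\nu$. After subtracting these we have $u'=0$, and then $u$ does not involve $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{annih}]
We prove the statement for $H_{\kappa,b}$, by induction on $b\ge2^s+1-\kappa$.

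First let $b=2^s+1-\kappa$. Represent $u$ by a symmetric polynomial $u(y,y')=\sum u_cy^c$ of degree $p\le b$ in $y=y_1$, where $y'$ stands for the other variables. Multiplying by $\prod_{a\ge2}(y+y_a)$ turns $\Sq u=u$ into an identity in $H_{\kappa-1,b+1}[y]/(y^{2^s+1})$. Substitute $v$ for $y$ and multiply by $\prod_{a\ge2}(v+1+y_a)$. We get
\[W(y)\bigl(u(y,\Sq y')+u(v,y')\bigr)=0,\qquad W(y)=\prod_{a\ge2}(y+y_a+y_a^2).\]
Give $y$ weight $2$ and the other variables weight $1$. Then $u(v,y')=\beta_0(y)+\beta_1(y)v$, for polynomials $\beta_0$ and $\beta_1$ of weights at most $d$ and $d-1$. Moreover $\beta_1(0)=\sum_{c\ge1}u_c$.

Now take the coefficient of $y^{2^s}$. One contribution is $W(0)\beta_1(0)$. Counting weights, and using $d<2^s$, all the others have degree at most $2\kappa-3+d-2^s$. The lowest component of $W(0)\beta_1(0)$ is $y_2\cdots y_\kappa u_p$, which is nonzero by Lemma \ref{nonzero}(i). Its degree is $\kappa-1+d-p\ge2\kappa-2+d-2^s$, a contradiction.

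For larger $b$, the class $u$ dies in $H_{\kappa,b-1}$ by induction. So $u=h_bg$ for a unique $g\in H_{\kappa-1,b}$, of degree $d-b\le\kappa-3$. Since $h_b$ is the Euler class of the complementary bundle, $\Sq u=u$ says that $\Sq g=(1+w_1+\dots+w_{\kappa-1})g$. Instability gives $w_{\kappa-1}g=0$, so $g=0$ by Lemma \ref{nonzero}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
For $g\in\omega\bM[x]$ put $\psi(g)=\Res(g\varphi/x^n)$. This is well defined and has degree $1-e$. It commutes with $\Sq$ because $\varphi$ is invariant. Extend it to $\bM[x]$ by Lemma \ref{extend}. As $\omega$ divides $x^n$, we have $\psi(x^a)=0$ for $a\ge n$. Also
\begin{equation}\label{recover}
\varphi=\sum_{a<n}\psi(x^a)\,x^{n-1-a}\quad\text{in }\bE,
\end{equation}
since the two sides agree in $\bM[x]/(x^n)$ after multiplication by $\omega$.

Let $s_0=s$ if $\lambda\ge2^s$, and $s_0=s-1$ otherwise. In the latter case $n<\frac54\cdot2^s$. Every $x^a$ with $\alpha(a)=\nu$ is obtained from $x^{2^\nu-1}$ by Steenrod squares. If a map commuting with $\Sq$ kills all $x^a$ with $\alpha(a)<\nu$, then its value on $x^{2^\nu-1}$ is killed by $\Sq^i$ for $0<i<2^{\nu-1}$. So we may apply Lemma \ref{moore} for $\nu=0,1,\dots,s_0$ in turn. We find that $\psi$ agrees, on all $x^a$ with $\alpha(a)\le s_0$, with a map
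\[\psi'=\sum_{|S|\le s_0-q}\gamma_S\psi_S.\]
Here $\psi'=0$ unless $e$ is a power $2^q$. When $s_0=s$ the agreement covers all $a\le N-2$. Running this argument in $\bM_d$ proves the last sentence of the theorem.

If $e\ge2$, the extension $\psi$ is unique and hence $\Sym_\kappa$-equivariant, so $\gamma_S$ depends only on $|S|$. If $e=1$, the maps $\psi_{y_a}$ vanish on $\omega\bM[x]$ and may be ignored.

Suppose now that $\psi'\ne0$ and $n<N-e$. The inequality is automatic if $s_0=s-1$. It is also automatic if $e=1$, by our hypothesis on $n+1$. We claim that $\gamma_S=0$ for $|S|\ge2$.

If $s_0=s$, this follows from $\psi'(x^{N-e-1})=0$ and Lemma \ref{highpower}. If $s_0=s-1$, let $\mu\ge2$ be the least size of an $S$ contradicting the claim. Put $c=3\cdot2^{s-1}+(2^{\mu-2}-1)e$. Then $c\ge n$ and $\alpha(c+e-1)=q+\mu\le s_0$, so
\[0=\psi'(x^{c+e-1})=\sum_{|S|=\mu}\gamma_S\sigma_S(c).\]
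Each monomial on the right has one exponent $2^s$ and all others at most $2^{s-1}$. This contradicts Lemma \ref{nonzero}(ii).

Next suppose that $\gamma_S\ne0$ for some $|S|=1$, and that $r>0$. Then $a=n-r+e-1$ satisfies $a\ge n$ and $\alpha(a)\le s_0$. But $\psi'(x^a)$ is a nonempty sum of powers $y_i^{n-r}$, contradicting Lemma \ref{nonzero}(ii). So when $n<N-e$, either $\psi'$ is a multiple of $\psi_\emptyset$, or $r=0$ and only sets with $|S|\le1$ occur. Either way $\psi'(x^a)=0$ for all $a\ge n$.

If $s_0=s-1$ there is one more generator to consider. The map $\psi-\psi'$ kills $x^a$ when $\alpha(a)<s$ and when $a\ge n$. Since $n<3\cdot 2^{s-1}$, the class
\[u=(\psi-\psi')(x^{2^s-1})=(\psi-\psi')(\omega x^{2^s-1-\kappa})\in M\]
satisfies $\Sq u=u$. By Lemma \ref{annih}, either $u=0$, or $e=2^s$ and $u$ can be absorbed by adding $\psi_\emptyset$ to $\psi'$.

In all cases $\psi$ and $\psi'$ now agree on $x^a$ for $a<n$, and \eqref{recover} gives the stated formula. If $\varphi\ne x^{n-e}$, then $e\ge 2$ and some nonempty $S$ occurs. So $q\le s-1$, and we are in case (A) when $n\ge N-e$ and in case (B) otherwise. In both cases $m\ge3$.
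\end{proof}

\section{The second-order obstruction}\label{sec:second}

Let $J$ be as in Theorem \ref{rigid}. Put
\[A=R[x][t]/(J)\ \subset\ \overline A=P[t]/(J),\]
where $R[x]=\F[y_1,\dots,y_\kappa]^{\Sym_\kappa}[x]\subset P$. These are unstable algebras, free over $\F[t]$, which reduce modulo $t$ to $E\subset\bE$. The \textbf{order} of an element is the largest $i$ such that $t^i$ divides it.

\begin{defn}
Let $F\in R[x][t]$ be a polynomial with $F\equiv x^n\pmod t$. Its \textbf{defect} is
\[D(F)=\Sq F+F(x)F(x+1),\]
where the $y_a$ and $t$ are held fixed in $F(x+1)$.
\end{defn}

If $F=t^i\tilde\chi$ in $A$, and $\tilde\chi$ reduces to $\chi\in E$, then
\begin{equation}\label{defect}
D(F)\equiv t^i\bigl(\Sq\chi+(1+x)^n\chi\bigr)\pmod{t^{i+1}}.
\end{equation}

For $b\ge0$ let $f_b=\sum_{i\le n}\binom bit^ix^{n-i}$. This is $x^{n-b}(x+t)^b$ modulo $t^{n+1}$, so $D(f_b)\equiv0\pmod{t^{n+1}}$.

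\begin{thm}\label{vanish}
Some $f_b$ is zero in $A$.
\end{thm}

The proof occupies this section. Suppose that no $f_b$ is zero, and choose $f=f_b$ of largest order $e$, so that $1\le e\le n$. We may reduce $b$ modulo the least power of $2$ which is at least $e$.

Write $f=t^e\tilde\varphi$. By \eqref{defect} the reduction $\varphi$ is invariant. So Theorem \ref{first} applies, $e=2^q$, and $b<e$. If $\varphi=x^{n-e}$, then $f_{b+e}$ would have larger order. We are therefore in case (A) or (B), with $2\le e\le n/3$ and $f=x^{n-b}(x+t)^b$.

Collect terms as
\[\Phi=\sum_\eta c_\eta\frac{x^m+\eta^m}{x+\eta},\]
and let $\mu$ be the least positive size of a set $S$ occurring in $\Phi$. Then $2^\mu e\le N/2$. In case (A) we also have $n\ge3N/4$, and hence $l>2^s$. We will reach a contradiction for each value of $b$.

\subsection{When $b>r$}
We have $(1+t)^e\Sq\tilde\varphi=(1+x)^{n-b}(1+x+t)^b\tilde\varphi$. Homogenize this with a new variable $\tau+t$. By instability, $\sum_i(\tau+t)^{n-e-i}\Sq^i\tilde\varphi$ is a polynomial in $\tau$. So
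\[(\tau+x+t)^{n-b}(\tau+x)^b\,\tilde\varphi\equiv0\pmod{\tau^e}.\]
Write $n-b=(m-1)e+b'$, where $b'=r+e-b<e$. With $\theta=(x+t)^{(m-1)e}\tilde\varphi$, this reads
\[(\tau+x+t)^{b'}(\tau+x)^b\,\theta\equiv0\pmod{\tau^e}.\]
Multiplying by $(\tau+x)^{e-b}$ and taking the coefficient of $\tau^{b'}$ gives $x^e\theta=0$. In the same way $(x+t)^e\theta=0$. Hence $t^e\theta=0$, and so $\theta=0$.

Reducing modulo $t$ and multiplying by $x^{e-1}$, we get
\[x^{n-1}\sum_S\gamma_{|S|}\,\sigma_S((m-1)e)=0\quad\text{in }\bE.\]
Since $\bE$ is free over $\F[x]/(x^n)$, the sum vanishes in $\bE/(x)=\bH_{\kappa,l}$. If only sets with $|S|\le1$ occur, it is a power sum of degree between $\kappa$ and $n-2$, and this contradicts Lemma \ref{nonzero}(ii). Otherwise we are in case (A), and it contradicts Lemma \ref{highpower}.

\subsection{An approximate relation}
From now on $b\le r$. Put
\[f'=x^{r-b}(x+t)^b,\qquad F=f'\cdot(x^m+t\Phi)^e.\]
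Then $F=f+t^ef'\Phi^e$ has order greater than $e$. Since $\Sq f'=f'(x)f'(x+1)$, expanding gives
\begin{equation}\label{DF}
D(F)=f'(x)f'(x+1)\bigl(t^eL^e+t^{2e}Q^e\bigr),
\end{equation}
where $Q=\Sq\Phi+\Phi(x)\Phi(x+1)$ and $L=\sum_\eta c_\eta\,\eta^mB(x,\eta)$, with
\[B(x,\eta)=\frac{(\eta+1)^m+(x+1)^m(x+\eta+1)+x^m(x+\eta)}{(x+\eta)(x+\eta+1)}.\]
Both $Q$ and $B$ are polynomials unchanged by $x\mapsto x+1$. Their degrees are at most $2m-3$ and $m-2$, respectively.

In case (A) there is a simpler form. Let $p(x)=1+x+\dots+x^{m-1}$. As $m+1$ is a power of $2$, the polynomial $zp(x)=x^{m+1}+x$ is additive, and
\[B(x,\eta)=\eta\,\frac{p(x)+p(\eta)}{(x+\eta)(x+\eta+1)}=\eta\,\frac{p(x+\eta)+p(\eta)}z.\]
Write $y_a\in\eta$ when $y_a$ occurs in $\eta$. Since $\eta^{m+1}=\sum_{y_a\in\eta}y_a^{m+1}$, we obtain
\begin{equation}\label{LA}
L^e=\sum_ay_a^NB_a^e,\qquad B_a=\frac1z\sum_{\eta\ni y_a}c_\eta\bigl(p(x+\eta)+p(\eta)\bigr).
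\end{equation}
Each $B_a$ is a polynomial of degree at most $m-3$, unchanged by $x\mapsto x+1$.

Finally, $\Sym_k$ acts on $\overline A$. Let $\Phi_a$ be $\Phi$ with $x$ and $y_a$ interchanged. Then
\begin{equation}\label{conj}
f(y_a)\equiv t^e\,y_a^r\,\Phi_a^e\pmod{t^{e+1}}.
\end{equation}

\subsection{When $0<b<r$}
This can only happen in case (A). The remainder of $x^e$ on division by $f'$ is nonzero and divisible by $x$. So its leading term is $t^{e-j}x^j$ for some $0<j<r$. Put $d=me+j<n$. As $f=x^{me}f'$, equation \eqref{conj} gives
\[y_a^N\equiv t^{e-j}y_a^d\pmod{t^{e-j+1}}.\]
So by \eqref{DF} and \eqref{LA},
\[D(F)\equiv t^{2e-j}\Omega\pmod{t^{2e-j+1}},\qquad\Omega=z^r\sum_ay_a^dB_a^e.\]

The lowest homogeneous component of $B_a$ is $x^{-1}\sum_S\sigma_{S\cup\{x\}}(2^\mu-1)$, summed over sets $S$ of $\mu-1$ of the $y_i$ other than $y_a$. Hence the lowest component of $\Omega$ is $\sum y_a^dg_a$, where $g_a$ is nonzero and does not involve $y_a$. The degree of $g_a$ in each variable is at most $r+2^{\mu-1}e<N/2<d-k$. So $\Omega\ne0$ in $\bE$, by Lemma \ref{nonzero}(ii).

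By \eqref{defect}, the order $i$ of $F$ therefore satisfies $e<i\le2e-j$. Moreover its leading coefficient $\chi\ne0$ has $\Sq\chi+(1+x)^n\chi$ equal to $0$ or $\Omega$. Thus $\chi$ is invariant in $\bE\otimes_{\bM}\bM_d$. Here $d>3N/4$ and $d>n-i$, but $i$ is not a power of $2$. This contradicts the last part of Theorem \ref{first}.

\subsection{When $b=0$ or $b=r$}
In case (B), where $b=r=0$, equations \eqref{DF} and \eqref{conj} give $D(F)\equiv t^{2e}\Omega\pmod{t^{2e+1}}$ with
\begin{equation}\label{OB}
\Omega=\Bigl(Q+\sum_a\Phi_aB(x,y_a)\Bigr)^e.
\end{equation}
In case (A) we have $y_a^N=y_a^{e-r}f(y_a)$ if $b=0$, and $y_a^N=(y_a+t)^{e-r}f(y_a)+t^ey_a^{me}$ if $b=r>0$. So the same congruence holds with
\begin{equation}\label{OA}
\Omega=z^r\Bigl(Q+\sum_a(y_a\Phi_a+\epsilon y_a^m)B_a\Bigr)^e,\qquad\epsilon\in\F.
\end{equation}
If $F$ had order strictly between $e$ and $2e$, its leading coefficient would be invariant, and Theorem \ref{first} forbids this. So by \eqref{defect},
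\begin{equation}\label{cobdy}
\Omega=\Sq\chi+(1+x)^n\chi\qquad\text{for some }\chi\in E\text{ of degree }n-2e.
\end{equation}

We test this with residues. For homogeneous $g\in\omega\bM[x]$, put
\[\rho_\Omega(g)=\Res\frac{\Sq(g)\,\Omega}{z^n}\in\bM.\]
This depends only on the class of $\Omega$ in $\bE$. Call $\Omega$ \textbf{negligible} if, for every such $g$, the class $\rho_\Omega(g)$ has no component of degree greater than $2(\deg g-e)+1$.

There are two sources of negligible classes. One is \eqref{cobdy}, for which
\[\rho_\Omega(g)=\Sq\Res(g\chi/x^n)+\Res(\Sq(g)\chi/x^n).\]
The other is any polynomial of total degree less than $2n-2e$ which is unchanged by $x\mapsto x+1$. Indeed, $\Sq(g)\Omega$ is then a polynomial in $z$, and $\rho_\Omega(g)$ is its coefficient of $z^{n-1}$.

So the terms of \eqref{OB} and \eqref{OA} coming from $Q$, from $\epsilon$, and from the part of $\Phi_a$ or $y_a\Phi_a$ not involving $x$ may be discarded. What remains must be negligible. We write $\rho$ for its residue, and show that it is not.

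\subsection*{Case (B)}
Up to terms not involving $x$, we have $\Phi_a^e=(x^n+y_a^n)/(x+y_a)^e$, and $y_a^n=0$ in $\bM$. Also
\[B(y,y)=(1+y)^m+m(1+y)^{m-1}+y^m.\]
So \eqref{residue} gives
\[\rho(g)=\sum_a\Bigl(1+\frac m{1+y_a}\Bigr)^e\Sq\psi_{y_a}(g).\]
Set $y_2=\dots=y_\kappa=0$, which lands us in $\F[y]/(y^{\lambda+1})$. Take $g=x^K(x+y)^{e-1}$ with $K=\max(e,\kappa)$. This is a multiple of the image of $\omega$, because $e\ge2$. Then $\psi_0(g)=0$ and $\psi_y(g)=y^K$, so
\[\rho(g)=\Bigl(1+\frac m{1+y}\Bigr)^e(y+y^2)^K.\]
This is a polynomial of degree exactly $2K=2(\deg g-e)+2$. Since $2K\le\lambda$, its top term is nonzero, a contradiction.

\subsection*{Case (A)}
Here $y\,(y^m+\eta^m)/(y+\eta)=(y+\eta)^m+\eta^m$. So, up to terms not involving $x$,
\[y_a\Phi_a=\sum_\zeta C_a(\zeta)\,(x+\zeta)^m.\]
The sum is over linear forms $\zeta$ in the $y_i$. The coefficient $C_a(\zeta)$ is $c_\eta$, where $\eta$ is whichever of $\zeta$ and $\zeta+y_a$ contains $y_a$.

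Since $\zeta^N=0$, we have
\[\frac{(x+\zeta)^{me}}{z^{me}}=\frac{z^e}{(1+x)^N(x+\zeta)^e}.\]
By \eqref{residue} and \eqref{LA},
\[\rho(g)=\sum_{a,\zeta}C_a(\zeta)\Bigl(\sum_{\eta\ni y_a}c_\eta\bigl(p(\zeta+\eta)+p(\eta)\bigr)\Bigr)^e\Sq\psi_\zeta(g).\]

Let $S=\{y_1,\dots,y_\mu\}$, and set the other $y_i$ to zero, which lands us in $\bH_{\mu,\lambda}$. The terms with $a>\mu$ cancel in pairs $\zeta,\zeta+y_a$. In the remaining terms, $c$ is summed over the discarded coordinates. By the minimality of $\mu$, this replaces $c$ by a function equal to $1$ on every nonzero element of $\spn S$, and so replaces each $C_a$ by $1$.

Call a form \emph{odd} if it involves an odd number of variables. The sum over $a$ now leaves
\[\sum_{\eta\text{ odd}}\bigl(p(\zeta+\eta)+p(\eta)\bigr).\]
This is zero for even $\zeta$, and is $\sum_{\eta\in\spn S}p(\eta)$ for odd $\zeta$. Hence
\[\rho(g)=\Bigl(\sum_{\eta\in\spn S}p(\eta)\Bigr)^e\Sq u,\qquad u=\sum_{\zeta\text{ odd}}\psi_\zeta(g).\]
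The polynomial $\Lambda(x)=\prod_{\eta\in\spn S}(x+\eta)$ is additive, with constant derivative $\pi=\prod_{\eta\ne0}\eta$. Therefore
\begin{equation}\label{series}
\rho(g)=\bigl(\pi/\Lambda(1)\bigr)^e\Sq u\qquad\text{in degrees less than }me.
\end{equation}

Put $K=2^{\mu-1}e\le N/4$. Both $\pi^e$ and $\Lambda(1)^e$ have degree $2K-e$. Using $e\ge2$ again, choose
\[g=x^{\kappa-\mu}\,(x+y_1)^{e-2}\prod_{a\le\mu}(x+y_a)\prod_{\zeta\text{ odd},\ \zeta\ne y_1}(x+\zeta)^e.\]
Only $\zeta=y_1$ contributes to $u$. So $u$ is a product of nonzero linear forms, of degree $d=\kappa-1+K-e$, and $\deg g=d+e-1$. Negligibility says that $\rho(g)$ has no component of degree $2d$ or more.

Suppose $K\ge\kappa-1$. The lowest component of $\rho(g)$ is $\pi^eu$, of degree $d+2K-e\ge2d$. Its degree in each variable is at most $d+K<\kappa+N/2\le\lambda$. So it is nonzero by Lemma \ref{nonzero}(i), a contradiction.

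Suppose $K<\kappa-1$. Then $2d+2K-e<6\kappa$, and $6\kappa$ is less than both $\lambda$ and $me$. So \eqref{series} gives an identity of polynomials
\[\pi^e\Sq u=\Lambda(1)^e\varrho,\qquad\deg\varrho<2d.\]
The left side has degree exactly $2d+2K-e$ and the right side has smaller degree. This last contradiction proves Theorem \ref{vanish}. \qed

\section{Fixed sets}\label{sec:end}

The results of the introduction now follow quickly.

\begin{proof}[Proof of Theorem \ref{rigid}]
By Theorem \ref{vanish}, some $f_b$ lies in the kernel of $\F[t,x]\to A$. It generates the kernel, because $1,x,\dots,x^{n-1}$ are independent in $E$. The kernel is closed under $\Sq$. So, as in Section \ref{we1}, it is generated by $x^{n-b}(x+t)^b$ for some $0\le b\le n$.

Since $A$ is free over $R[t]/J$ on $1,x,\dots,x^{k-1}$, this says that $J_b\subseteq J$. The two quotients are free over $\F[t]$ of the same rank, so $J=J_b$.
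\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the spectral sequence does not collapse, Lemma \ref{nocollapse} gives (b) or (c). If it does, Lemma \ref{lift} and Theorem \ref{rigid} give the isomorphism in (a). The statement about the fixed set then follows from (L3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cobord}]
For odd $n$ we are in case (a). Integration over $X$ is the unique nonzero $\F[t]$-linear map $H^*_{C_2}(X)\to\F[t]$ of degree $-kl$, and it defines a perfect pairing. The Wu formula
\[\int\Sq(u)\,w(TX)^{-1}=\Sq\int u\]
therefore determines the equivariant Stiefel--Whitney class $w(TX)$ from the unstable $\F[t]$-algebra. So $X$ and $\Gr_k(\R^{n,b})$ have the same equivariant Stiefel--Whitney numbers in $\F[t]$. These determine the equivariant cobordism class of an involution \cite{tomdieck}.
\end{proof}

\end{document}
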